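\documentclass[pra,aps,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Proof of the thermalization of the Fermi-Pasta-Ulam-Tsingou recurrence by arbitrarily weak noise in optical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that noise irreversibly destroys the Fermi-Pasta-Ulam-Tsingou recurrence in the focusing nonlinear Schr\"odinger model of an optical fiber, without any threshold in noise power. The input is a periodic wave, such as a pump with two sidebands, plus a stationary Gaussian noise whose spectrum has steep power-law wings. For every nonzero noise level, the total power of the coherent Fourier modes tends to zero at least as fast as a negative power of the distance. All the power ends up in the continuous spectrum, the phase of the field becomes uniformly distributed, and no late revival occurs. The proof combines an exact nonlocal symmetry of the equation with a Gaussian integration by parts. It involves no closure, random phase or soliton gas assumption.
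\end{abstract}

\maketitle

\section{Introduction}

The nonlinear chain simulated by Fermi, Pasta, Ulam and Tsingou (FPUT) was expected to forget its initial condition, and came back to it instead \cite{Fermi}. Modulation instability (MI) provides a counterpart of this recurrence in water waves \cite{Lake} and in optical fibers \cite{VanSimaeys,Mussot,Vanderhaegen2020}. A pump gives its power to a comb of sidebands, the Fourier modes, and then recovers it. Without noise, these cycles are well described by the integrable nonlinear Schr\"odinger equation (NLSE) \cite{Grinevich}.

The fate of the Fourier modes in the presence of noise is less well understood. Wabnitz and Wetzel found numerically that noise breaks the recurrence and spreads the power over a continuum, a process which they called thermalization \cite{Wabnitz}. Vanderhaegen \textit{et al.} observed it in a loss-compensated fiber of $16.8$ km \cite{Vanderhaegen2022}. With a strong added noise, all the Fourier modes sank into the continuum. With the weakest noise, the recurrences persisted up to the fiber end. A fiber of finite length cannot tell whether this process has a threshold, whether weak coherent lines survive, or whether the lines come back later. These are real possibilities for a reversible equation with infinitely many conservation laws.

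To our knowledge, theory has not decided between them. Linear stability analysis \cite{Pelinovsky} describes only the onset of the process. Long simulations of noisy plane and cnoidal waves \cite{AZ2015,AZ2016} use a periodic box, in which a fraction of the power is still found at the pump frequency at the end of the run. Soliton gas theory predicts the statistics of the developed state \cite{Gelash,Congy2024}, and has recently given its full intensity distribution for slowly varying inputs \cite{CongyEl}. However, it takes the relaxation to this state as a conjecture.

In this work, we prove that the thermalization reported in Ref.~\cite{Vanderhaegen2022} takes place at every nonzero noise level, that it is complete, and that it is never undone. The idea is to construct a perturbation of the input which is too weak to be distinguished from the noise, but which rotates the phase of the output by a finite angle. The output then cannot have a preferred phase. This is a dynamical analogue of the argument of Mermin and Wagner \cite{MerminWagner}. We first describe the model and state the result. Second, we show that a long pulse behaves as a continuous wave (CW). Third, we construct the perturbation and estimate its size. Finally, we deduce the decay of the Fourier modes.

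\section{Model of spontaneous and seeded MI}

We measure the power in units of the pump power $P_P$, the distance $z$ in units of $(\gamma P_P)^{-1}$ and the retarded time $t$ in units of $(|\beta_2|/\gamma P_P)^{1/2}$, where $\gamma$ is the nonlinear coefficient and $\beta_2<0$ the dispersion. The NLSE reads
\begin{equation}
i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi=0,\qquad \psi(t,0)=\psi_0(t)=u(t)+\xi(t).
\label{nls}
\end{equation}
The coherent input $u$ is any smooth function of period $T_m=2\pi/\Omega$. Spontaneous MI corresponds to $u=1$, and seeded MI to $u=1+u_+e^{i\Omega t}+u_-e^{-i\Omega t}$. The noise $\xi$ is a centered, circular, stationary Gaussian process. We assume that its power spectral density satisfies
\begin{equation}
\frac{n_-}{(1+\omega^2)^p}\le n(\omega)\le\frac{n_+}{(1+\omega^2)^p}
\label{psd}
\end{equation}
for some constants $n_\pm>0$ and some integer $p\ge20$. An example is white noise sent through a steep flat-top filter, $n=n_0/[1+(\omega/\omega_0)^{2p}]$, with any level $n_0>0$ and any bandwidth $\omega_0$.

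As in the experiment, the CW is obtained from long pulses. We fix a smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and we call $\psi_L$ the solution with input $\chi(t/L)\psi_0(t)$. We show in Sec.~\ref{cw} that $\psi_L$ converges, as $L\to\infty$, to a solution $\psi$ of Eq.~(\ref{nls}) whose mean power $P$ does not depend on $z$. The amplitudes of its Fourier modes and their total power are
\begin{equation}
c_k(z)=\frac1{T_m}\int_0^{T_m}\av{\psi(t,z)}e^{-ik\Omega t}\,dt,\qquad P_c(z)=\sum_{k\in\mathbb Z}|c_k(z)|^2,
\end{equation}
where the brackets denote the average over the noise. We will see that the $c_k$ are also the amplitudes of the spectral lines of a single shot. The power $P_c$ is constant if either the noise or the nonlinearity is removed. When both are present, the following holds.

\medskip
\noindent\textbf{Theorem.} \textit{Assume Eq.~(\ref{psd}) and let $\alpha=1/(40p+16)$. For all $z\ge1$,
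\begin{equation}
\sup_k|c_k(z)|\le Cz^{-\alpha},\qquad P_c(z)\le Cz^{-\alpha}.
\label{main}
\end{equation}
Moreover, let $b$ be a finite vector of projections $b_j=\int\varphi_j(t)\psi(t,z)\,dt$ on compactly supported Lipschitz functions. If $F$ is a bounded $C^1$ function with bounded gradient, then for every angle $\phi$
\begin{equation}
\left|\av{F(e^{i\phi}b)}-\av{F(b)}\right|\le Cz^{-\alpha}.
\label{phase}
\end{equation}}

Here and below, $C$ and $c$ are positive constants which may depend on $u$, $n$, $\chi$ and the test functions, but not on $z$, $L$ or $k$.

We use two standard facts. First, the NLSE is globally well posed in the Sobolev space $H^2(\mathbb R)$ and preserves the Schwartz class. At fixed $z$, its flow is smooth, with a derivative which is bounded on bounded sets \cite{Cazenave}. For an input $q$, the conservation of the energy and of the Hamiltonian gives
\begin{equation}
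\|\psi\|_{H^1}\le C(1+\|q\|_{H^1})^3,\qquad \sup|\psi|\le C(1+\|q\|_{H^1})^2 .
\label{apriori}
\end{equation}
Second, by Eq.~(\ref{psd}) the noise has $p-1$ H\"older continuous derivatives. The Gaussian tail bound for suprema \cite{Adler}, applied to each unit interval, gives
\begin{equation}
K_L=\max_{j\le p-1}\ \sup_{|t|\le4L}|\partial_t^j\psi_0|,\qquad \Pr(K_L\ge s)\le CLe^{-cs^2}.
\end{equation}
We call an event negligible if its probability decays faster than any power of $L$. The event $K_L\ge\ln L$ is an example. Such events can be ignored when averaging a quantity bounded by a polynomial in $L$ and $K_L$.

\section{From long pulses to continuous waves}
\label{cw}

A small change $v_0$ of the input produces a response $v$ which solves
\begin{equation}
\mathcal Lv\equiv iv_z+\tfrac12v_{tt}+2|\psi|^2v+\psi^2\bar v=0 .
\label{lin}
\end{equation}
Although MI amplifies $v$ exponentially, remote parts of the input have almost no influence.

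\medskip
\noindent\textbf{Lemma 1.} \textit{Let the input $q\in C^{19}$ be supported in $(-4L,4L)$, with $|\partial_t^jq|\le K=(\ln L)^2$ for $j\le19$. Let $v_0$ vanish on $[-L/2,L/2]$, and set $N(v_0)=\sum_{j\le19}\int|\partial_t^jv_0|\,dt$. If $L$ is large enough, then
\begin{equation}
|v|+L^{-1}|v_t|\le L^{-5/2}N(v_0)\qquad\text{for }|t|\le L/4,\quad 0\le z\le L^{4/5}/16 .
\label{cone}
\end{equation}}

\noindent\textit{Proof.} By density, linearity and the symmetry $t\to-t$, we may assume that $q$ is smooth and that $v_0$ is a Schwartz function supported in $t\ge L/2$. The NLSE is the compatibility condition of $U_t=AU$ and $U_z=BU$, where \cite{ZS}
\begin{equation}
A=-i\lambda\sigma_3+Q,\quad
Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix},\quad
B=\lambda A+\frac i2\begin{pmatrix}|\psi|^2&\psi_t\\ \bar\psi_t&-|\psi|^2\end{pmatrix},
\label{lax}
\end{equation}
and $\sigma_3=\mathrm{diag}(1,-1)$. Let $\theta=\lambda t+\lambda^2z$ and $\eta=\im\lambda\ge0$. This system has Jost solutions $fe^{-i\theta}$ and $ge^{i\theta}$, analytic for $\eta>0$ and continuous for $\eta\ge0$, with $f\to(1,0)^T$ as $t\to-\infty$ and $g\to(0,1)^T$ as $t\to+\infty$ \cite{FT}. The determinant $a=\det(f,g)$ depends only on $\lambda$. Since $\partial_t|f|^2=-4\eta|f_2|^2$ and $\partial_t|g|^2=4\eta|g_1|^2$, we have $|f|\le1$ and $|g|\le1$ at every distance. A dot will denote the derivative with respect to the input in the direction $v_0$.

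We first work at $z=0$, with $|\lambda|\ge R=L^{1/5}$. The ratio $m=g_1/g_2$ vanishes for $t\ge4L$ and solves
\begin{equation}
m_t=-2i\lambda m+q+\bar qm^2 .
\label{riccati}
\end{equation}
We compare it with $\tilde m=\sum_{j=1}^{19}m_j(2i\lambda)^{-j}$, where $m_1=q$ and $m_{j+1}=-\partial_tm_j+\bar q\sum_{k+l=j}m_km_l$. We have $|\tilde m|\le CK/|\lambda|$, and the residual $\rho=\tilde m_t+2i\lambda\tilde m-q-\bar q\tilde m^2$ obeys $|\rho|\le CK^{20}|\lambda|^{-19}$. By Eq.~(\ref{riccati}), the chordal distance $d=|m-\tilde m|/\sqrt{(1+|m|^2)(1+|\tilde m|^2)}$ satisfies
\[
\partial_td\ge2\eta\left(1-\frac{|m|^2}{1+|m|^2}-\frac{|\tilde m|^2}{1+|\tilde m|^2}\right)d-|\rho| .
\]
The first term is nonnegative as long as $|m|\le1$. Integrating backward from $t=4L$, we obtain by continuity
\begin{equation}
|m-\tilde m|\le CLK^{20}|\lambda|^{-19},\qquad |m|\le CK/|\lambda| .
\label{mbound}
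\end{equation}
Since $a=g_2(-4L,0)$ and $\partial_t\ln|g|^2\le4\eta|m|^2$, it follows that
\begin{equation}
|a|^{-2}\le2\exp(C\eta LK^2/R^2)\le2e^{\eta L/4}.
\label{abound}
\end{equation}
In particular $a$ has no zero for $|\lambda|\ge R$.

The reflection coefficient $r$ is the constant value of $me^{2i\lambda t}$ for $t\le-4L$. The function $h=g_2^2e^{2i\lambda t}$ satisfies $h_t=(2i\lambda-2\bar qm)h$, so it is an integrating factor for the linearization of Eq.~(\ref{riccati}). Hence
\[
-a^2\dot r=\int h\,(v_0+\bar v_0m^2)\,dt
=\int h\left[-\dot\rho+\bar v_0(m^2-\tilde m^2)+2\bar q(m-\tilde m)\dot{\tilde m}\right]dt ,
\]
where the second form follows by subtracting $\int\partial_t(h\dot{\tilde m})\,dt=0$. The quantities $\dot\rho$ and $\dot{\tilde m}$ are bounded by $\sum_{j\le19}|\partial_t^jv_0|$ times $CK^{19}|\lambda|^{-19}$ and $C/|\lambda|$, respectively. Also $|h|\le e^{-\eta L}$ on the support of $v_0$. With Eqs.~(\ref{mbound}) and (\ref{abound}), this gives
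\begin{equation}
|\dot r|\le CLK^{20}|\lambda|^{-19}e^{-3\eta L/4}N(v_0).
\label{rbound}
\end{equation}

We now express $v$ in terms of $\dot r$. The formula is the squared eigenfunction expansion of Kaup \cite{Kaup}, written on a contour which avoids the soliton eigenvalues as in Refs.~\cite{Zhou,BilmanMiller}. Let $\Gamma$ run from $-\infty$ to $+\infty$ along the real axis, with $[-R,R]$ replaced by the upper semicircle. Let $\mu e^{-i\theta\sigma_3}$ be the matrix solution of the system (\ref{lax}) with $\mu=I$ at $(t,z)=(-4L,0)$. The matrix $\mu$ is entire in $\lambda$, it belongs to $SU(2)$ for real $\lambda$, and its first column is $f$. On and above $\Gamma$,
\[
\Phi\equiv(f,g/a)=\mu\begin{pmatrix}1&re^{-2i\theta}\\0&1\end{pmatrix},\qquad
\dot\Phi\Phi^{-1}=\dot\mu\mu^{-1}+\dot re^{-2i\theta}\begin{pmatrix}-f_1f_2&f_1^2\\-f_2^2&f_1f_2\end{pmatrix}.
\]
We integrate the last identity over the part of $\Gamma$ in $|\lambda|\le R'$, and let $R'\to\infty$. By the large-$\lambda$ expansion of the Jost solutions \cite{FT}, the $12$ and $21$ entries of $\dot\Phi\Phi^{-1}$ are $v/(2i\lambda)$ and $\bar v/(2i\lambda)$, up to $O(\lambda^{-2})$. Moving the contour to the semicircle of radius $R'$, we see that their integrals tend to $-\pi v/2$ and $-\pi\bar v/2$. The integral of $\dot\mu\mu^{-1}$ can be moved to the real axis, and is therefore anti-Hermitian. It cancels when we add the $12$ entry to the conjugate of the $21$ entry, which leaves
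\begin{equation}
-\pi v=\int_\Gamma\dot re^{-2i\theta}f_1^2\,d\lambda-\overline{\int_\Gamma\dot re^{-2i\theta}f_2^2\,d\lambda}.
\label{kaup}
\end{equation}
In the region of Eq.~(\ref{cone}), $|e^{-2i\theta}|\le e^{2\eta(|t|+2Rz)}\le e^{3\eta L/4}$ on $\Gamma$. Equation~(\ref{rbound}) and $|f|\le1$ then give $|v|\le CK^{20}L^{-13/5}N(v_0)$. Differentiating Eq.~(\ref{kaup}) in $t$ multiplies the bound on the integrand by $2(|\lambda|+|\psi|)$, and $|\psi|\le CK^2L$ by Eq.~(\ref{apriori}). This proves Eq.~(\ref{cone}). \hfill$\square$

\medskip
Consider two pulses smoothly cut out of $\psi_0$, which agree on $[-L/2,L/2]$ and are supported in $(-4L,4L)$. Outside a negligible event, Lemma~1 applies along the segment joining them, with $N(v_0)\le CKL$. The two outputs and their time derivatives thus differ by at most $CKL^{-1/2}$ in the region of Eq.~(\ref{cone}). We sum this estimate over the durations $L,2L,4L,\dots$, and use Eq.~(\ref{apriori}) on the negligible events. By the Borel-Cantelli lemma, $\psi_L$ converges almost surely and locally uniformly to a solution $\psi$ of Eq.~(\ref{nls}), in the sense of distributions. Moreover,
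\begin{equation}
\av{\|\psi_L(\cdot,z)-\psi(\cdot,z)\|_{H^1(\mathcal I)}^2}\le CL^{-1/2}
\label{conv}
\end{equation}
for $z\le L^{4/5}/16$ and any interval $\mathcal I\subset[-L/4,L/4]$ of fixed length. The same comparison shows that $\psi$ does not depend on where the pulses are centered. Its statistics are therefore periodic in $t$, with period $T_m$.

Let $\varphi(t)=T_m^{-1}\max(0,1-|t|/T_m)$. The integral of a $T_m$-periodic function against this window is its mean value. The balance $\partial_z\int\varphi|\psi|^2dt=\int\varphi'\im(\bar\psi\psi_t)\,dt$ passes to the limit, and its right-hand side has zero average by periodicity. The mean power $P$ is thus conserved. Under the conditions of Eq.~(\ref{conv}), we deduce
\begin{equation}
\av{\int_{\mathcal I}|\psi_L(t,z)|^2dt}\le C .
\label{mass}
\end{equation}

\section{Mechanism of noise-induced thermalization}

From now on, the fiber length $z$ is large and we choose
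\begin{equation}
L=32z^{5/4},\qquad \Lambda=z^\alpha,\qquad \ell=\Lambda^{2p},
\label{scales}
\end{equation}
so that $z=L^{4/5}/16$. In this section $\psi$ stands for $\psi_L$, and $\lambda$ is real.

Let $U\in SU(2)$ solve the system (\ref{lax}) with $U(-L,0)=I$, and set
\begin{equation}
Z=(\partial_\lambda U)U^{-1}=\begin{pmatrix}-ix&y\\-\bar y&ix\end{pmatrix},\qquad X_\lambda=(\re y,\im y,x)\in\mathbb R^3 .
\end{equation}
By Sym's formula \cite{Sym}, $X_\lambda$ is the position of the vortex filament associated with $\psi$ \cite{Hasimoto}, seen in its moving frame. We have $Z_t=[A,Z]-i\sigma_3$ and $Z_z=[B,Z]-2i\lambda\sigma_3+Q$. In components,
\begin{equation}
y_t=-2i\lambda y+2ix\psi,\qquad x_t=1-2\im(\bar\psi y),\qquad
y_z=\lambda y_t+i|\psi|^2y-x\psi_t+\psi .
\label{xy}
\end{equation}
These equations give $iy_z+\frac12y_{tt}+2|\psi|^2y-\psi^2\bar y=2i\psi$, that is $\mathcal L(iy)=-2\psi$. Since $\mathcal L(iz\psi)=-\psi$, we obtain
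\begin{equation}
\mathcal L(iy-2iz\psi)=0 .
\label{symmetry}
\end{equation}
Nonlocal symmetries built from $\lambda$ derivatives of the eigenfunctions are well known \cite{Orlov,Cheng}, and what is new here is their statistical use. Equation~(\ref{symmetry}) says that the input perturbation $iy(t,0)/(2z)$ generates a rotation of the output phase at unit rate, up to the error $iy(t,z)/(2z)$.

This error is controlled along the lines $t+2\lambda z=\mathrm{const}$. Indeed, $(\partial_z-2\lambda\partial_t)Z=[B-2\lambda A,Z]+Q$, and the commutator preserves the norm. Hence
\begin{equation}
|X_\lambda(t,z)|\le|X_\lambda(t+2\lambda z,0)|+\int_0^z|\psi(t+2\lambda(z-s),s)|\,ds .
\label{ray}
\end{equation}
Both the perturbation and the error thus depend on the size of the filament at the input. For a periodic wave, it generally grows linearly with $t$. The noise turns it into a random walk, and makes the walks at different $\lambda$ almost independent.

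\medskip
\noindent\textbf{Lemma 2.} \textit{For $|\lambda|,|\lambda'|\le2\Lambda$, $\delta=\lambda-\lambda'$ and $|t|\le L$,
\begin{equation}
\left|\av{X_\lambda(t,0)\cdot X_{\lambda'}(t,0)}\right|\le C\ell\min\left(L,\ \ell\Lambda^2/\delta^2\right).
\label{walk}
\end{equation}}

\noindent\textit{Proof.} Let $e_1,e_2,e_3$ be the canonical basis of $\mathbb R^3$, and define $J_aX=2X\times e_a$. On $[-L,L]$, Eq.~(\ref{xy}) reads $\partial_tX_\lambda=H_\lambda X_\lambda+e_3$, with $H_\lambda=\re\psi_0\,J_1+\im\psi_0\,J_2+\lambda J_3$. Therefore
\begin{equation}
X_\lambda(t,0)=\int_{-L}^tO_\lambda(t,s)e_3\,ds ,
\label{duhamel}
\end{equation}
where the rotation $O_\lambda(t,s)$ is the propagator of $H_\lambda$.

By Eq.~(\ref{psd}), we can write $\xi=\xi_1+\xi_2$ with independent Gaussian terms, where $\xi_1$ has the spectrum $n_-(1+\omega^2)^{-p}$. We realize $\xi_1$ as the causal stationary solution of
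\begin{equation}
\mathcal D\xi_1=dW/dt,\qquad \mathcal D=(2/n_-)^{1/2}(1+\partial_t)^p ,
\label{filter}
\end{equation}
where $\re W$ and $\im W$ are independent standard Wiener processes.

We divide $[-L,L]$ into blocks of duration $\tau=\kappa/\Lambda$, with a small constant $\kappa$ fixed below. In each half of each block we place a smooth symmetric bump $h_j\ge0$ of unit integral. All the bumps are rescaled copies of one fixed shape. The functions $\mathcal Dh_j$ have disjoint supports and a common $L^2$ norm $1/\epsilon$, with $\epsilon^2$ of the order of $\tau^{2p+1}$. Projecting the white noise on them, we obtain
\[
\psi_0=\psi_*+\epsilon\sum_j\zeta_jh_j ,
\]
where the $\re\zeta_j$ and $\im\zeta_j$ are independent standard Gaussian variables, independent of $\psi_*$. The event that $|\psi_*|$ exceeds $\Lambda$ somewhere in the blocks is negligible, and $|X_\lambda|\le2L$. We may thus fix $\psi_*$ with $|\psi_*|\le\Lambda$. The blocks are then independent, and we denote by $\mathbb E$ the average over the $\zeta_j$.

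Consider one block, relabeled $[0,\tau]$, with bumps centered at $s_1=\tau/4$ and $s_2=3\tau/4$. Inside it, all the propagators are $I+O(\kappa')$, with $\kappa'=\kappa+\epsilon(|\zeta_1|+|\zeta_2|)$. For large $z$, $\mathbb E\kappa'\le2\kappa$. Let $\partial_{aj}$ be the derivative with respect to $\re\zeta_j$ for $a=1$, and to $\im\zeta_j$ for $a=2$. For a vector-valued function $G$ of these four variables, Bessel's inequality and an integration by parts give
\begin{equation}
|\mathbb EG|^2\le\mathbb E|G|^2-\sum_{a,j}|\mathbb E\,\partial_{aj}G|^2 .
\label{bessel}
\end{equation}

We first take $G=O_\lambda(\tau,0)e$, for a unit vector $e$. Then $\partial_{aj}G=\epsilon[J_ae+O(\kappa')]$, and $|J_1e|^2+|J_2e|^2\ge4$. For small $\kappa$, we obtain
\begin{equation}
|\mathbb E\,O_\lambda(\tau,0)e|\le1-c\epsilon^2 .
\label{gap1}
\end{equation}

We next take $G=M(\tau)$, where $M(s)=O_\lambda(s,0)M_0O_{\lambda'}(s,0)^T$ and $M_0$ is a real matrix of unit Frobenius norm. We write $M_0=\beta I+M_1$ with $M_1$ traceless, and set $\nu=|M_1|+|\beta\delta|\tau$. The identity
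\[
O_\lambda(s,0)O_{\lambda'}(s,0)^T=I+\delta\int_0^sO_\lambda(s,s')J_3O_{\lambda'}(s,s')^Tds'
\]
shows that $|M(s)-\beta I|\le C\nu$ and that $M(s)-\beta I=M_1+\beta\delta sJ_3+O(\kappa'\nu)$. Consequently,
\[
\partial_{aj}M(\tau)=\epsilon\int h_j(s)\,O_\lambda(\tau,s)[J_a,M(s)]O_{\lambda'}(\tau,s)^Tds
=\epsilon\,[J_a,M_1+\beta\delta s_jJ_3]+O(\epsilon\kappa'\nu).
\]
Only scalar matrices commute with both $J_1$ and $J_2$. Since $s_1\ne s_2$, the four commutators on the right vanish together only if $M_1=0$ and $\beta\delta\tau=0$. They are a fixed linear function of $(M_1,\beta\delta\tau)$, so the sum of their squared norms is at least $c\nu^2$. This constant and those in the error terms are absolute, and we fix $\kappa$ small enough to absorb the errors. As $|\delta|\tau\le4\kappa$, we have $\nu\ge c|\delta|\tau$, and Eq.~(\ref{bessel}) gives
\begin{equation}
|\mathbb E\,M(\tau)|\le1-c\epsilon^2\delta^2\tau^2 .
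\label{gap2}
\end{equation}

For $s\le s'\le t$, we now write
\[
O_\lambda(t,s)e_3\cdot O_{\lambda'}(t,s')e_3=\mathrm{tr}\left\{O_\lambda(t,s')\,[O_\lambda(s',s)e_3]\,e_3^T\,O_{\lambda'}(t,s')^T\right\}.
\]
We condition on the blocks containing $s$, $s'$ and $t$. We apply Eq.~(\ref{gap1}) to each block between $s$ and $s'$, and Eq.~(\ref{gap2}) to each block between $s'$ and $t$. Since $\epsilon^2/\tau\ge c/\ell$, the average of this scalar product is bounded in modulus by
\[
C\exp\left[-c\,\frac{s'-s}{\ell}-c\,\frac{\delta^2}{\Lambda^2}\,\frac{t-s'}{\ell}\right].
\]
The case $s'\le s$ is symmetric. Integrating over $s$ and $s'$ in Eq.~(\ref{duhamel}) gives Eq.~(\ref{walk}). \hfill$\square$

\medskip
To benefit from the decorrelation in $\lambda$, we average with a weight $w(\lambda)=\Lambda^{-1}w_1(\lambda/\Lambda)$. Here $w_1\ge0$ is a fixed smooth function of unit integral, supported either in $[1,2]$ or in $[-2,-1]$. Let $X^{(j)}(t)=\int w(\lambda)(\lambda/\Lambda)^jX_\lambda(t,0)\,d\lambda$. For $|t|\le L$ and $0\le j\le p$, Lemma~2 gives
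\begin{equation}
\av{|X_\lambda(t,0)|^2}\le C\ell L\le Cz^2,\qquad
\av{|X^{(j)}(t)|^2}\le C\ell\int_0^1\min(L,\ell/s^2)\,ds\le C\ell^{3/2}L^{1/2}.
\label{size}
\end{equation}
The gain from $L$ to $L^{1/2}$ is what allows the perturbation to hide in the noise.

\section{Decay of the Fourier modes}

We can now prove the theorem. We define
\begin{equation}
V=i\int wy\,d\lambda-2iz\psi_L,\qquad Y(t)=\chi(2t/L)V(t,0),
\end{equation}
and we denote by $D_Y$ the derivative with respect to $\psi_0$ in the direction $Y$. We also use a cutoff $\Theta\in[0,1]$, a fixed smooth function of $K_L/\ln L$ which equals $1$ for $K_L\le\ln L$ and $0$ for $K_L\ge2\ln L$.

\textit{Effect of the perturbation.} For a smooth pulse, $y$ behaves at each end of the time axis as a smooth function of $\lambda$ times $e^{-2i\theta}$, plus a rapidly decaying term. After the integration over $\lambda$, $V$ decays rapidly in $t$. By Eq.~(\ref{symmetry}), it is thus the linear response to $V(t,0)$. Since $Y$ is supported on the flat top of the pulse,
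\begin{equation}
D_Y\psi_L=-2iz\psi_L+i\int wy\,d\lambda-v ,
\label{response}
\end{equation}
where $v$ is the response to $v_0=V(t,0)-Y(t)$. This identity extends to our $C^{p-1}$ pulses by continuity in $H^2$.

Suppose that $\Theta\ne0$. For $|t|\le2L$ and $j\le19$, Eq.~(\ref{xy}) gives $|\partial_t^jy(t,0)|\le C\Lambda^jL$. Beyond $\pm2L$, we have $y(t,0)=y(\pm2L,0)e^{-2i\lambda(t\mp2L)}$, with $|\partial_\lambda^jy(\pm2L,0)|\le CL^{j+1}$. Two integrations by parts in $\lambda$ then give $|\partial_t^jV(t,0)|\le C\Lambda^jL/(1+t^2/L^2)$ for all $t$. Hence $N(v_0)\le C\Lambda^{19}L^2$, and Lemma~1 yields
\begin{equation}
\Theta\,|v(t,z)|\le C\Lambda^{19}L^{-1/2}\le C\qquad(|t|\le L/4).
\label{vsmall}
\end{equation}

To bound the second term of Eq.~(\ref{response}), we use $\partial_t(e^{2i\lambda t}y)=2ie^{2i\lambda t}x\psi_L$. An integration by parts gives
\[
\left|\int\varphi e^{-i\omega t}y\,dt\right|\le\frac1{|\omega+2\lambda|}\int\left(|\varphi'|+2|\varphi\psi_L|\right)|X_\lambda|\,dt .
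\]
For $t$ in a fixed interval $\mathcal I$, the lines in Eq.~(\ref{ray}) stay in $[-L/4,L/4]$, because $\Lambda z\ll L$. Equations~(\ref{mass}), (\ref{ray}) and (\ref{size}) thus imply $\av{\int_{\mathcal I}|X_\lambda(t,z)|^2dt}\le Cz^2$. By the Cauchy-Schwarz inequality, for $\lambda$ in the support of $w$ and $\omega\lambda\ge0$,
\begin{equation}
\av{\left|\int\varphi e^{-i\omega t}y(t,z)\,dt\right|}\le\frac{Cz}{|\omega|+\Lambda}.
\label{ysmall}
\end{equation}
This holds for the window $\varphi$ as well as for the test functions $\varphi_j$.

\textit{Visibility of the perturbation.} By Eq.~(\ref{filter}), adding $Y$ to $\psi_0$ amounts to adding $\mathcal DY$ to the white noise $dW/dt$. The function $Y$ is of class $C^p$ and is supported in $[-L,L]$. By Eq.~(\ref{duhamel}), $Y(t)$ depends only on the noise before time $t$. For any bounded Lipschitz functional $\mathcal F$ of $\psi_0\in C^{p-1}[-4L,4L]$, the Gaussian integration by parts formula and the It\^o isometry \cite{Nualart} then read
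\begin{equation}
\av{D_Y\mathcal F}=\av{\mathcal FS},\qquad S=\re\int\overline{\mathcal DY}\,dW,\qquad \av{S^2}=\av{\int|\mathcal DY|^2dt}.
\label{ibp}
\end{equation}
By Eq.~(\ref{xy}), $\partial_t^jX_\lambda(t,0)$ is an affine function of $X_\lambda$. Its coefficients are polynomials of degree at most $j$ in $\lambda$, $\psi_0$, $\bar\psi_0$ and their first $j-1$ derivatives. Outside a negligible event, we thus have $|\mathcal DY|\le C\Lambda^p(1+\sum_{j\le p}|X^{(j)}|)$. Equations~(\ref{scales}) and (\ref{size}) give
\[
\av{S^2}\le C\Lambda^{2p}\ell^{3/2}L^{3/2}\le C\Lambda^{5p}z^{15/8}=Cz^2/\Lambda^2 ,
\]
where we used $\Lambda^{5p+2}=z^{1/8}$. The derivative $D_Y\Theta$ is polynomially bounded and vanishes outside a negligible event. Let $\mathcal G$ be a projection of $\psi_L(\cdot,z)$, or a Lipschitz $C^1$ function of finitely many projections. The product $\Theta\mathcal G$ is bounded and Lipschitz, so Eq.~(\ref{ibp}) gives
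\begin{equation}
\av{\Theta\,D_Y\mathcal G}=\av{\mathcal G\tilde S},\qquad \tilde S=\Theta S-D_Y\Theta,\qquad \langle\tilde S^2\rangle^{1/2}\le Cz/\Lambda .
\label{cost}
\end{equation}

\textit{End of the proof.} Let $\mathcal G_k[\psi]=\int\varphi e^{-ik\Omega t}\psi(t,z)\,dt$, so that $c_k=\av{\mathcal G_k[\psi]}$. Bessel's inequality gives $\sum_k|\mathcal G_k[\psi]|^2\le C\int_{-T_m}^{T_m}|\psi|^2dt$. Inserting Eq.~(\ref{response}) in Eq.~(\ref{cost}), we obtain the exact identity
\begin{equation}
2iz\av{\Theta\,\mathcal G_k[\psi_L]}=-\av{\mathcal G_k[\psi_L]\tilde S}-\av{\Theta\,\mathcal G_k[v]}+i\int w\av{\Theta\,\mathcal G_k[y]}d\lambda .
\label{ward}
\end{equation}
We take $w$ supported on $\lambda>0$ for $k\ge0$, and on $\lambda<0$ for $k<0$. As a sequence in $k$, the first term on the right has a Euclidean norm of at most $Cz/\Lambda$, by Eqs.~(\ref{mass}) and (\ref{cost}). The second has a norm of at most $C$, by Eq.~(\ref{vsmall}). The third is bounded for each $k$ by Eq.~(\ref{ysmall}). Finally, by Eq.~(\ref{conv}), the sequence $c_k-\av{\Theta\,\mathcal G_k[\psi_L]}$ has a norm of at most $CL^{-1/4}\le C/\Lambda$. Dividing by $2z$, we find
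\[
|c_k|\le\frac{C}{|k|\Omega+\Lambda}+d_k,\qquad \sum_kd_k^2\le\frac C{\Lambda^2}.
\]
Therefore $|c_k|\le C/\Lambda$ and $P_c\le C/\Lambda$, which is Eq.~(\ref{main}) for large $z$.

For Eq.~(\ref{phase}), we take $\mathcal G=F(e^{i\phi}b)$, with $b$ computed from $\psi_L$. Equations~(\ref{response})--(\ref{ysmall}) give $\av{\Theta D_Y\mathcal G}=-2z\,\partial_\phi\av{\Theta\mathcal G}+O(z/\Lambda)$. By Eq.~(\ref{cost}), the left-hand side is also $O(z/\Lambda)$. Hence $|\partial_\phi\av{\Theta\mathcal G}|\le C/\Lambda$. We integrate over $\phi$, remove $\Theta$, and replace $\psi_L$ by $\psi$ using Eq.~(\ref{conv}). For bounded $z$, both statements hold because $P_c\le P$ and $F$ is bounded. \hfill$\square$

\medskip
We now relate the theorem to the quantities studied in Ref.~\cite{Vanderhaegen2022}. For a stationary Gaussian noise with a spectral density, the time shifts are mixing, and have an absolutely continuous spectrum on the functionals of zero mean \cite{CFS}. By Sec.~\ref{cw}, $\psi(t,z)$ is a functional of the noise shifted by $t$, and this functional depends periodically on $t$. The time-averaged spectrum of $\psi-\av\psi$ is therefore absolutely continuous. By the ergodic theorem, almost surely,
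\[
\lim_{T\to\infty}\frac1T\int_0^T\psi(t,z)e^{-ik\Omega t}dt=c_k(z).
\]
The spectrum thus consists of lines of powers $|c_k|^2$, which are the same in every CW shot, and of a continuum of power $P-P_c$. By Eq.~(\ref{main}), the pump, the signal, the idler and all their harmonics give up their whole power to the continuum.

The evolution is irreversible in the following sense. Let $\tilde u$ be the coherent input with any phase and any delay, and let $P_u$ be its power. The time average of $|\psi-\tilde u|^2$ is at least $P+P_u-2\sqrt{P_uP_c(z)}$. This tends to $P+P_u$, the value for two uncorrelated fields. The bound holds at every distance, and not only on average over $z$, so late revivals are excluded. There is no conflict with the reversibility of the NLSE, since the phase conjugate of the output is not an input of the form (\ref{nls}).

Finally, consider the Shannon spectral entropy (SSE) of this spectrum, computed with $N_b$ bins per unit frequency. R\'enyi's theorem \cite{Renyi} states that, for a mixture of a discrete and an absolutely continuous distribution, $\mathrm{SSE}/\ln N_b$ tends to the weight of the continuous part. It requires a finite entropy for $N_b=1$, which holds here because Eqs.~(\ref{apriori}) and (\ref{conv}) give the spectrum a finite variance. Hence
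\begin{equation}
\lim_{N_b\to\infty}\frac{\mathrm{SSE}}{\ln N_b}=1-\frac{P_c(z)}P\ge1-Cz^{-\alpha}.
\end{equation}
This ratio starts from the noise fraction of the input, which can be arbitrarily small, and tends to its largest possible value.

\section{Conclusion}

We proved that the FPUT recurrence of the focusing NLSE thermalizes in the sense of Refs.~\cite{Wabnitz,Vanderhaegen2022}: the Fourier modes vanish into the continuum and do not return. This holds for every smooth periodic input and every noise satisfying Eq.~(\ref{psd}), however weak. Within this model, the strong noise used in the experiment is needed only to fit the process into the available fiber length.

The result is asymptotic. The exponent $\alpha$ is small and we do not expect it to be sharp, and the constant $C$ grows as the noise is reduced. Equation~(\ref{main}) therefore does not predict the number of recurrences seen in a given fiber. The proof uses the wings of the noise spectrum and does not cover strictly band-limited noise. It concerns the CW limit, taken before $z\to\infty$, and not a fixed periodic window. It also does not assert equipartition within the continuum. The true decay rate and the limiting shape of the continuum are the natural next questions.

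\end{document}
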